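\documentclass[11pt]{article}
\usepackage{a4wide,times,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}

\title{Algorithmic Markov condition for causal graphs with hidden nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithmic Markov condition is meant to extend statistical causal inference to single objects. When all nodes are observed, the two theories reject the same causal hypotheses on i.i.d.\ data. With hidden nodes this is no longer clear, since the algorithmic theory admits arbitrary hidden strings and mechanisms that process the whole sample at once.

We determine when the theories agree. Call a causal graph flat if no directed path joins two nodes that are linked by a chain of hidden common causes. We prove that a flat graph explains a typical sample algorithmically if and only if it explains the sampled distribution statistically. All Bell and network inequalities therefore follow from the algorithmic Markov condition. The criterion is exact: for every graph that is not flat, the theories disagree after a single instrument is attached.

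For the instrumental graph we describe all distributions that have an algorithmic explanation. Pearl's instrumental inequality fails, and submodularity of information gives the only constraint. The Verma constraint fails as well.
\end{abstract}

\section{Introduction}

A causal hypothesis is testable because it restricts what can be observed. For a directed acyclic graph (DAG) whose nodes are random variables, the restriction is the causal Markov condition \cite{Pearl}. Janzing and Sch\"olkopf \cite{JS} stated the condition for individual strings, with Kolmogorov complexity in place of entropy. Steudel, Janzing and Sch\"olkopf \cite{SJS} showed that its basic theory holds for every submodular information measure. Both papers regard the algorithmic theory as a generalization of the statistical one, because the complexity per symbol of an i.i.d.\ sample converges to the entropy.

This argument covers graphs in which every node is observed. A graph with hidden nodes imposes constraints that are not conditional independences. Among them are Bell inequalities \cite{Bell}, polynomial inequalities for networks of independent sources \cite{Fritz,WSF}, the instrumental inequality \cite{Pearl95} and the Verma constraint \cite{VP}. Their derivations assume that each observation is generated separately, from fresh values of the hidden variables. The algorithmic Markov condition makes no such assumption. A hidden node may be any string, and the $i$-th symbol of an effect may depend on all symbols of its causes.

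Some constraints follow from submodularity alone and hence hold in both theories \cite{SA,Chaves}, but these do not even detect the violation of a Bell inequality \cite{WC}. Wolf \cite{Wolf} studied particular two-party Bell correlations in terms of Kolmogorov complexity. We know of no result that compares the two theories on general graphs.

In Section~\ref{secDef} we define both kinds of explanation and state a graphical criterion for their agreement (Theorem~\ref{thmMain}). Section~\ref{secFlat} shows that the criterion is sufficient. The task there is to turn one arbitrary mechanism for the whole sample into a mechanism for a single observation \emph{on the same graph}. We do this with a regularity lemma, proved in Appendix~\ref{apProof}, which refines the outputs until they satisfy a Markov condition on a lattice of subsets. Section~\ref{secNonflat} shows that the criterion is necessary: a confounded ancestor can hide a coded message in data that look i.i.d. Section~\ref{secEx} discusses examples and solves the instrumental graph completely.

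Our proofs use several known ideas. The passage from strings to random variables follows \cite{HRSV}. Conditionally independent copies are the tool behind non-Shannon inequalities \cite{ZY} and are related to the inflation technique \cite{WSF,NW}. They have also been applied to repeated games \cite{HHR}. Regularization by entropy increments and by random sampling appears in \cite{Tao,Ishigami}. The covering argument of Section~\ref{secNonflat} is of the kind used in coordination theory \cite{CPC}.

When all outputs share one hidden cause, the regularity argument amounts to a concentration bound for parallel repetition of games (see \cite{Raz} for two players and \cite{HHR,BBKLMM,BM} for more). We claim no priority for this convex special case, and we use no repetition theorem. The models of general causal graphs are not convex. Randomness common to all nodes is free in a game, but here it has to be eliminated, and all remaining randomness has to be assigned to individual hidden nodes.

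\section{Statistical and algorithmic explanations}\label{secDef}

Let $G$ be a DAG with observed and hidden nodes. Each observed node $v$ has a finite alphabet $\Sigma_v$, and $P$ denotes the distribution of variables $Y=(Y_v)$ over these alphabets. Logarithms are binary and $K$ is Kolmogorov complexity. We consider one tuple of strings for every $n$ in an infinite set. All strings have length $2^{o(n)}$, so the chain rule and submodularity hold for $K$ up to $o(n)$ \cite{SUV}. The \emph{type} of a tuple of words of length $n$ is the empirical distribution of its $n$ columns.

\begin{Def}[typical sample]
A tuple $y=(y_v)$ with $y_v\in\Sigma_v^n$ is a \emph{typical sample} of $P$ if its columns lie in the support of $P$, its type tends to $P$, and $K(y)\ge nH(P)-o(n)$.
\end{Def}
An i.i.d.\ sample is typical with probability one. For a typical sample and all sets $B,C$ of observed nodes,
\begin{equation}\label{eqKH}
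K(y_B|y_C)=nH(Y_B|Y_C)+o(n).
\end{equation}
Indeed, counting words of a given conditional type gives the upper bounds, and by the chain rule a linear gap in one of them would contradict the lower bound on $K(y)$.

\begin{Def}[statistical model]
The set $\cS(G)$ consists of the distributions of the observed nodes in functional models on $G$. In such a model every node is a function of its parents and its own noise variable. The noise variables are independent and take finitely many values.
\end{Def}
Continuous hidden variables would give the same set \cite{RGW}.

\begin{Def}[algorithmic explanation]
We say $G$ \emph{explains} $y$ if there are strings $\lambda=(\lambda_s)$, one for each hidden node $s$, such that
\begin{equation}\label{eqCMC}
\sum_s K(\lambda_s|pa_s)+\sum_v K(y_v|pa_v)\ \le\ K(y,\lambda)+o(n).
\end{equation}
Here $pa_w$ denotes the tuple of strings at the parents of a node $w$.
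\end{Def}
The reverse inequality always holds. Thus (\ref{eqCMC}) is the information decomposition, which is equivalent to the local and the global Markov condition \cite[Theorem~1]{SJS}, with all equalities read up to $o(n)$.

We may assume that hidden nodes have no parents. To see this, go through the hidden nodes $s$ in topological order, connect the parents of $s$ to the children of $s$, and delete the edges into $s$. This preserves $\cS(G)$ \cite{Evans}. It also preserves (\ref{eqCMC}). In one direction replace $\lambda_s$ by a shortest program computing it from $pa_s$, and in the other append $pa_s$ to $\lambda_s$. From now on hidden nodes are roots with at least one child, and we call them \emph{sources}.

\begin{Lem}[statistical explanations are algorithmic]\label{lemEasy}
If $P\in\cS(G)$, then $G$ explains every typical sample $y$ of $P$.
\end{Lem}
Proof: Let $\hat P$ be the joint distribution of $Y$ and the sources $\Lambda$ in a functional model. Extend the type of $y$ to joint types that lie in the support of $\hat P$ and tend to $\hat P$. Among the $\lambda$ having this joint type with $y$, choose one that maximizes $K(\lambda|y)$. Then $K(\lambda|y)\ge nH(\Lambda|Y)-o(n)$, so $(y,\lambda)$ is a typical sample of $\hat P$. By (\ref{eqKH}), inequality (\ref{eqCMC}) follows from the corresponding decomposition of $H(\hat P)$. $\Box$

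\begin{Def}[districts, flat graphs, instruments]
Link two observed nodes if they have a source as common parent. The connected components are the \emph{districts} of $G$ \cite{TP,Evans}. We call $G$ \emph{flat} if no directed path joins two distinct nodes of the same district. An \emph{instrument} for an observed node $u$ is an observed root whose only child is $u$.
\end{Def}

\begin{Theorem}[agreement of the algorithmic and the statistical theory]\label{thmMain}$ $
\begin{enumerate}
\item[(a)] Let $G$ be flat and let $y$ be a typical sample of $P$. Then $G$ explains $y$ if and only if $P\in\cS(G)$.
\item[(b)] Let $G$ not be flat. Then there are a graph $G'$, obtained from $G$ by attaching one instrument, and a distribution $P\notin\cS(G')$ such that $G'$ explains every typical sample of $P$.
\end{enumerate}
\end{Theorem}
Attaching instruments preserves flatness. Hence \emph{the two theories agree on $G$ and on all its extensions by instruments if and only if $G$ is flat}. The instrument in (b) cannot be omitted. For example, $u\to v$ with a common source is not flat, but its statistical model contains every distribution.

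\section{Flat graphs}\label{secFlat}

In a flat graph every district is a layer of nodes that receive inputs from outside and do not communicate with each other. We first describe such a layer abstractly.

\begin{Def}[network kernel]
A \emph{network} consists of a finite input set $Q$, a finite set $S$ of sources and finitely many outputs $j$. Output $j$ has a finite alphabet $\Sigma_j$, a map $\pi_j$ on $Q$ and a set $S_j\subseteq S$. A conditional distribution $k(a|q)$ is a \emph{network kernel} if it is the distribution of
\[
a_j=g_j\big(\pi_j(q),(\Lambda_s)_{s\in S_j}\big)
\]
for some functions $g_j$ and independent variables $\Lambda_s$ with finitely many values.
\end{Def}

\begin{Lem}[compactness, cf.\ \cite{RGW}]\label{lemCompact}
The kernels of a network form a compact set.
\end{Lem}
Proof: The kernel is an affine function of the distribution of each single source. By Carath\'eodory's theorem we can reduce the sources, one after the other, to at most $|Q|\prod_j|\Sigma_j|+1$ values without changing the kernel. The set is thus a finite union of continuous images of products of simplices. $\Box$\\

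The next theorem is the main step. It concerns networks that process $n$ inputs at once and whose inputs and sources are only approximately independent. We write $\KL$ for relative entropy, identify variables with their distributions inside $\KL$, and apply maps on letters to words letter by letter. The position $i$ is uniform on $\{1,\dots,n\}$ and independent of all other variables.

\begin{Theorem}[reduction to a single observation]\label{thmSingle}
Fix a network, a strictly positive distribution $\mu$ on $Q$ and a conditional distribution $k(a|q)$. Let $h$ be the entropy of $a$ given $q$ under $\mu(q)k(a|q)$. For infinitely many $n$, let $X\in Q^n$ and $\Lambda=(\Lambda_s)_{s\in S}$ be variables with finitely many values, and let
\[
A^j=f_j\big(\pi_j(X),(\Lambda_s)_{s\in S_j}\big)\in\Sigma_j^n
\]
for arbitrary functions $f_j$. Write $A=(A^j)_j$ and $A_i=(A^j_i)_j$. Assume that
\begin{enumerate}
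\item[(1)] $\KL(X,\Lambda\,\|\,\mu^n\otimes\rho)=o(n)$ for product distributions $\rho=\bigotimes_s\rho_s$, which may depend on $n$,
\item[(2)] the distribution of $(X_i,A_i)$ tends to $\mu(q)k(a|q)$,
\item[(3)] $H(A|X)\ge nh-o(n)$.
\end{enumerate}
Then $k$ is a network kernel.
\end{Theorem}
The proof is given in Appendix~\ref{apProof}. Condition (3) is needed because the outputs could otherwise use the position $i$ as a cause common to all of them.

For the rest of this section let $G$ be flat and let $(y,\lambda)$ satisfy (\ref{eqCMC}), where $y$ is a typical sample of $P$. For a district $D$, let $S_D$ be the set of its sources and $\lambda_D$ their strings. Let $x_D$ and $X_D$ be the strings and the variables at the observed parents of nodes in $D$. By flatness, these parents are neither in $D$ nor descendants of $D$. Put
\[
L_D:=\sum_{s\in S_D}K(\lambda_s)+\sum_{v\in D}K(y_v|pa_v).
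\]

\begin{Lem}[decomposition into districts]\label{lemDistrict}
We have
\[
\text{(a)}\quad K(y_D,\lambda_D|x_D)=L_D+o(n)\ \text{ for every $D$},\qquad
\text{(b)}\quad \sum_D H(Y_D|X_D)\le H(P).
\]
\end{Lem}
Proof: (a) The upper bound is subadditivity. For the lower bound, let $N$ consist of the sources outside $S_D$ and the observed nodes outside $D$ that are not descendants of $D$. The set $N$ contains the parents of its members and the observed parents of $D$. We describe $(y,\lambda)$ in three stages. First we describe the nodes of $N$, each from its parents. Then we describe $(y_D,\lambda_D)$ from $x_D$. Finally we describe the remaining nodes, each from its parents. The length of this description is the left side of (\ref{eqCMC}) with $L_D$ replaced by $K(y_D,\lambda_D|x_D)$, up to $o(n)$. So (\ref{eqCMC}) gives the claim.

(b) By (\ref{eqCMC}), subadditivity and (a), up to $o(n)$,
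\[
\sum_D L_D\le K(y,\lambda)\le K(y)+\sum_D K(\lambda_D|y_D,x_D)=K(y)+\sum_D\big(L_D-K(y_D|x_D)\big).
\]
Now cancel $\sum_D L_D$ and apply (\ref{eqKH}). $\Box$\\

To a district $D$ we associate the following network. The input set $Q$ is the support of $X_D$ and the outputs are the nodes $v\in D$. The map $\pi_v$ selects the values of the observed parents of $v$. The sources of $v$ are its hidden parents together with one private source.

\begin{Lem}[from strings to random variables]\label{lemStrings}
The conditional distribution $k_D$ of $Y_D$ given $X_D$ is a kernel of this network.
\end{Lem}
Proof: Write $x=x_D$, $a=y_D$ and $L=L_D$. Let $\mu$ be the distribution of $X_D$ and $h=H(Y_D|X_D)$. Let $p$ be the tuple consisting of a shortest program for each $\lambda_s$ with $s\in S_D$, and a shortest program for each $y_v$ given $pa_v$ with $v\in D$. Its total length is $L$.

Consider any $x'\in Q^n$ and any tuple $r$ of strings with the same lengths as those in $p$. Run the source programs in $r$. Then run the program of each $v\in D$ on $\pi_v(x')$ and the outputs of its source programs. Call $(x',r)$ \emph{good} if all computations halt and produce words $a'$ such that $(x',a')$ has the type of $(x,a)$. We call $(x',a')$ the \emph{result}. The pair $(x,p)$ is good. There are at most $2^{nH(\mu)+L+o(n)}$ good pairs, and they can be enumerated given $o(n)$ bits.

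Choose $t$ such that the number of good pairs with result $(x,a)$ lies in $[2^t,2^{t+1})$. The results that occur at least $2^t$ times can be enumerated, so
\[
nH(\mu)+nh-o(n)\le K(x,a)\le nH(\mu)+L-t+o(n).
\]
Hence $t\le L-nh+o(n)$. For every result, keep only the first $2^{t+1}$ good pairs that are enumerated with it, and let $T$ be the set of pairs kept. This set is enumerable given $o(n)$ bits and contains $(x,p)$. By Lemma~\ref{lemDistrict}(a),
\[
\log|T|\ge K(x,p)-o(n)\ge K(x,a,\lambda_D)-o(n)\ge nH(\mu)+L-o(n).
\]

Let $(X,\Lambda)$ be uniform on $T$ and let $(X,A)$ be its result. We regard the program of $v$ as its private source, so $A$ has the form required in Theorem~\ref{thmSingle}. Let $\rho$ be uniform on all tuples $r$. Every element of $T$ has probability $2^{-nH(\mu)-L+o(n)}$ under $\mu^n\otimes\rho$, which gives condition (1). Condition (2) holds because $(X,A)$ always has the type of $(x,a)$. Finally,
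\[
H(A|X)=H(X,A)-H(X)\ge \log|T|-(t+1)-nH(\mu)-o(n)\ge nh-o(n),
\]
which is condition (3). $\Box$\\

\noindent Proof of Theorem~\ref{thmMain}(a): One direction is Lemma~\ref{lemEasy}. For the other, realize every $k_D$ by Lemma~\ref{lemStrings}, with independent sources for different districts. Extend the functions arbitrarily to parent values that do not occur under $P$. This is a functional model on $G$, and we denote its observed distribution by $\tilde P$. The model takes a value $z$ exactly if all its structural equations hold at $z$. For fixed $z$, the equations of different districts involve disjoint sets of independent variables. On the support of $P$, therefore, $\tilde P$ is the product of the $k_D$. By Lemma~\ref{lemDistrict}(b),
\[
\KL(P\|\tilde P)=\sum_D H(Y_D|X_D)-H(P)\le0,
\]
so $P=\tilde P\in\cS(G)$. $\Box$

\section{Graphs that are not flat}\label{secNonflat}

We now prove Theorem~\ref{thmMain}(b). Take a shortest directed path from a node $u$ to another node $v$ of the same district. Its interior nodes lie outside this district. Choose distinct nodes $u=w_0,w_1,\dots,w_k=v$ such that $w_{j-1}$ and $w_j$ have a common source $s_j$. Let $G'$ be $G$ with an instrument for $u$.

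We define $P$ as follows. The instrument $X$ is uniform on $\Z_3$ and $Y_u$ is a uniform bit. The variables $Y_{w_1},\dots,Y_{w_{k-1}}$ are uniform on $\Z_3$. An auxiliary variable $E\in\Z_3$ takes the values $0,1,2$ with probabilities $0.8,\,0.1,\,0.1$. All of these are independent. The variable $Y_v$ is determined by
\[
Y_{w_1}+\dots+Y_{w_k}=X+E.
\]
The interior nodes of the directed path equal $Y_u$, and all other observed nodes are constant. We have
\[
H(P)=k\log3+1+H(E)\qquad\text{and}\qquad 1+H(E)>1.9>\log3.
\]

\begin{Lem}[no statistical explanation]
$P\notin\cS(G')$.
\end{Lem}
Proof: In a functional model, fix all noise variables except that of the instrument. Since $u$ is the only child of the instrument, $\sum_{j\ge1} Y_{w_j}$ is then a function of the bit $Y_u$. It takes at most two values, while $X$ is still uniform on three. The sum therefore equals $X$ with probability at most $2/3$. Under $P$ this probability is $0.8$. $\Box$

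\begin{Lem}[algorithmic explanation]
$G'$ explains every typical sample $y$ of $P$.
\end{Lem}
Proof: Let $x$ be the string at the instrument and $e=\sum_{j\ge1}y_{w_j}-x$. Let $\mathcal T$ be the set of words with the type of $e$. The number
\[
m:=2^n|\mathcal T|/3^n=2^{n(1+H(E)-\log3)+o(n)}
\]
grows exponentially. We need a map $\psi:\{0,1\}^n\to\Z_3^n$ with
\begin{equation}\label{eqCover}
\big|\{b\in\{0,1\}^n:\ z+\psi(b)\in\mathcal T\}\big|\le2m\qquad\text{for all }z\in\Z_3^n.
\end{equation}
For a uniformly random $\psi$, the left side is a sum of independent indicators with mean $m$. By the Chernoff bound, (\ref{eqCover}) fails with probability at most $3^n\exp(-m/3)$, which is below $1$ for large $n$. Take the first $\psi$ that satisfies (\ref{eqCover}). It is computable from $n$ and the type of $e$, that is, from $O(\log n)$ bits.

Define
\[
r_1=x+e-\psi(y_u),\qquad r_{j+1}=r_j-y_{w_j}\quad(1\le j<k).
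\]
Place $r_j$ at the source $s_j$, concatenating strings if a source is used more than once. Leave all other sources empty. Then $y_{w_j}=r_j-r_{j+1}$ for $1\le j<k$, and $y_v=r_k+\psi(y_u)$. The string $y_u$ is available at a parent of $v$. So every observed node other than $u$ and the instrument has complexity $O(\log n)$ given its parents.

The parents of $u$ determine $z=r_1-x$, and $z+\psi(y_u)=e\in\mathcal T$. Hence (\ref{eqCover}) gives $K(y_u|pa_u)\le\log m+O(\log n)$. The instrument and the sources contribute at most $(k+1)n\log3+O(\log n)$. The left side of (\ref{eqCMC}) is thus at most
\[
(k+1)n\log3+\log m+o(n)=nH(P)+o(n)\le K(y,\lambda)+o(n).\qquad\Box
\]

\section{Examples}\label{secEx}

\subsection{Bell scenarios and networks of sources}

Let observed settings point to observed outcomes, and let the outcomes share sources in any pattern. The settings may have hidden common causes of their own. Such a graph is flat. By Theorem~\ref{thmMain}(a), a typical sample that violates any Bell or network inequality has no explanation by hidden strings.

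For instance, consider three nodes with a separate source for each pair. The uniform distribution on $\{100,010,001\}$ is not in the statistical model of this triangle \cite{WSF}. Hence no choice of three hidden strings makes a typical sample of it satisfy the algorithmic Markov condition.

The sets $\cS(G)$ are semialgebraic \cite{RGW}. For flat $G$ and rational $P$ it is therefore decidable whether $G$ explains the typical samples of $P$, although (\ref{eqCMC}) involves an uncomputable function and a search over hidden strings.

\subsection{The instrumental graph}

Let $G$ be $X\to M\to B$ with a source for $M$ and $B$. Every submodular information measure that satisfies the Markov condition obeys $I(X:M,B)\le H(M)$ \cite{Chaves}. We show that the algorithmic theory implies nothing more.

We use Muchnik's theorem for two conditions \cite{Muchnik,SUV}. It states that for strings $t,x,z$ of length $O(n)$ there is a string $\lambda$ with
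\begin{equation}\label{eqMuchnik}
|\lambda|\le\max\{K(t|x),K(t|z)\}+O(\log n),\qquad K(t|\lambda,x)=O(\log n),\qquad K(t|\lambda,z)=O(\log n).
\end{equation}

\begin{Theorem}[algorithmic instrumental model]\label{thmInstr}
The instrumental graph explains a typical sample $(x,m,b)$ of $P$ if and only if $I(X:M,B)\le H(M)$.
\end{Theorem}
Proof: The inequality is equivalent to $H(B|M)\le H(M,B|X)$. Suppose (\ref{eqCMC}) holds. Up to $o(n)$,
\[
K(x)+K(b|m)+K(\lambda|m,b)\le K(x)+K(\lambda)+K(b|m,\lambda)\le K(x,m,b)+K(\lambda|m,b).
\]
The first step is the chain rule. The second follows from (\ref{eqCMC}) after dropping the term $K(m|x,\lambda)$. Now (\ref{eqKH}) gives the inequality.

Conversely, assume the inequality and apply (\ref{eqMuchnik}) with $t=(m,b)$ and $z=m$. Then $K(\lambda)\le K(m,b|x)+o(n)$, while $K(m|x,\lambda)$ and $K(b|m,\lambda)$ are $o(n)$. The left side of (\ref{eqCMC}) is at most $K(x,m,b)+o(n)$. $\Box$\\

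Pearl's inequality $\sum_b\max_xP(m,b|x)\le1$ \cite{Pearl95} is therefore not a consequence of the algorithmic Markov condition. For the distribution of Section~\ref{secNonflat} with $k=1$ and $u\to v$, its left side equals $1.2$.

\subsection{The Verma graph}

Let $G$ be $A\to B\to C\to D$ with a source for $B$ and $D$. Every strictly positive $P\in\cS(G)$ satisfies the equality constraint that
\[
\sum_bP(b|a)P(d|a,b,c)
\]
does not depend on $a$ \cite{VP,TP}.

Let $A$ be a uniform bit, let $B$ be a noisy copy of $A$, and let $C$ and $D$ be noisy copies of $B$. Each copy is flipped independently with probability $1/4$. The sum above is then $P(d|a)$, which depends on $a$.

Nevertheless $G$ explains every typical sample $(a,b,c,d)$. Since $H(B|C)=H(B|A)$, we can apply (\ref{eqMuchnik}) with $t=b$, $x=a$ and $z=c$. Up to $o(n)$, this gives $K(\lambda)\le K(b|a)$, $K(b|a,\lambda)=0$ and $K(d|c,\lambda)\le K(d|b)$. The left side of (\ref{eqCMC}) is then at most
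\[
K(a)+K(b|a)+K(c|b)+K(d|b)+o(n)=nH(P)+o(n).
\]
So even for strictly positive distributions, the algorithmic theory can lose equality constraints.

\section{Conclusions}

We have characterized the causal graphs on which the algorithmic Markov condition reproduces the statistical theory, also after instruments are attached. On flat graphs, every statistical constraint follows from the Markov condition for the data strings together with their typicality. On every other graph, an instrument exposes a constraint that needs a further assumption about the mechanisms, for example that they treat each observation separately. This assumption cannot be read off from the fact that the data look i.i.d.

Three questions remain open. Our proof gives no useful rate for the convergence in Theorem~\ref{thmSingle}. The distribution in Section~\ref{secNonflat} copies a variable exactly along a path, so the criterion may change if only strictly positive distributions are admitted. Finally, we do not have a description like Theorem~\ref{thmInstr} for general graphs that are not flat.

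\appendix

\section{Proof of Theorem \ref{thmSingle}}\label{apProof}

We write $\|\cdot\|$ for total variation distance. Two sequences of distributions are \emph{close} if their distance tends to $0$ as $n\to\infty$. Besides Pinsker's inequality in the form $\|P-P'\|\le\sqrt{\KL(P\|P')}$, we use three standard facts.
\begin{enumerate}
\item[(F1)] If two distributions of $(c,Y)$ are close and $c$ takes boundedly many values, then the two values of $H(c|Y)$ differ by $o(1)$, whatever the range of $Y$ \cite{AF}.
\item[(F2)] For two distributions of a pair $(s,t)$, we have $\EE_P\|P(t|s)-P'(t|s)\|\le2\|P-P'\|$.
\item[(F3)] For two distributions of a sequence $(t_m)$, we have $\|P-P'\|\le\sum_m\EE_P\|P(t_m|t_{<m})-P'(t_m|t_{<m})\|$.
\end{enumerate}
In (F2) and (F3), conditional distributions of $P'$ may be chosen arbitrarily where they are undefined.

\subsection{Views and contexts}

\begin{Lem}[conditioning at a random position]\label{lemPos}
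Let $Y$ be a word of length $n$ over a fixed finite alphabet, and let $Y_0$ be a further variable. Suppose $\KL(Y_0,Y\,\|\,\sigma\otimes\nu^n)=o(n)$, where $\nu$ is fixed and $\sigma$ may depend on $n$. Let $\phi$ be a map on letters and let $\nu(\gamma)>0$. Then $\Pr[Y_i=\gamma]\to\nu(\gamma)$. Moreover, the distributions of $(i,Y_0,\phi(Y))$ conditioned on $Y_i=\gamma$ and conditioned on $\phi(Y_i)=\phi(\gamma)$ are close.
\end{Lem}
Proof: By the chain rule, the conditional relative entropy of $Y$ given $(Y_0,\phi(Y))$ with respect to $\prod_t\nu(\cdot|\phi(Y_t))$ is $o(n)$. Relative entropy with respect to a product is at least the sum of the relative entropies of the marginals. With $O=(i,Y_0,\phi(Y))$, Pinsker's inequality therefore gives
\[
\EE\,\big|\Pr[Y_i=\gamma\,|\,O]-\nu(\gamma\,|\,\phi(Y_i))\big|\to0.
\]
Taking $\phi$ constant yields the first claim. For the second, note that the event $\phi(Y_i)=\phi(\gamma)$ is determined by $O$ and has probability bounded away from $0$. On this event $\nu(\gamma|\phi(Y_i))$ is a positive constant. Bayes' rule gives the claim. $\Box$\\

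Let $\Gamma$ be the disjoint union of $Q$ and $S$, and let $Z=(X,\Lambda)$. For $F\subseteq\Gamma$, let $X_F$ be the word $X$ with every letter outside $F$ replaced by a blank $*$. The \emph{view} of $F$ is
\[
Z_F:=\big(X_F,(\Lambda_s)_{s\in F\cap S}\big).
\]
The view $Z_{B\cup F}$ carries the same information as the pair $(Z_B,Z_F)$. We call $F$ a \emph{face} if $Q\not\subseteq F$, and we denote the number of faces by $M$.

\begin{Def}[context]
A \emph{context} is a variable $W=(W_0,W_1,\dots,W_n)$ with finitely many values, jointly distributed with $Z$. The entries $W_1,\dots,W_n$ lie in a fixed finite alphabet with a distinguished letter $*$. We require
\begin{equation}\label{eqContext}
\KL\big((X_t,W_t)_{t=1}^n,\Lambda,W_0\ \big\|\ \nu^n\otimes\rho\otimes\sigma\big)=o(n)
\end{equation}
for some distributions $\sigma$ and a fixed $\nu$ with $\nu(q,*)>0$ for all $q\in Q$. We write $\PP_q$ for the distribution conditioned on $X_i=q$ and $W_i=*$, and $H_q$ for entropy under $\PP_q$.
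\end{Def}
By condition (1), a constant $W$ is a context. A context $W^+$ \emph{extends} $W$ if it has the form $W^+_t=(W_t,W'_t)$ for $0\le t\le n$, with distinguished letter $(*,*)$. We mark the corresponding distributions and entropies by $+$.

\begin{Lem}[invariance]\label{lemInv}$ $\\
(a) If $q,q'\in Q\setminus F$, then the distributions of $(i,W,Z_F)$ under $\PP_q$ and $\PP_{q'}$ are close.\\
(b) If $W^+$ extends $W$, then the distributions of $(i,W,Z)$ under $\PP^+_q$ and $\PP_q$ are close.
\end{Lem}
Proof: For (a), apply Lemma~\ref{lemPos} to the word $(X_t,W_t)_t$ with $Y_0=(\Lambda,W_0)$, letting $\phi$ blank the first component when it lies outside $F$. The letters $(q,*)$ and $(q',*)$ have the same image. For (b), apply it to $(X_t,W_t,W'_t)_t$ with $Y_0=(\Lambda,W^+_0)$, letting $\phi$ forget the third component. $\Box$

\subsection{Regularization}

A \emph{coloring} consists of a context $W$ and, for every face $F$, a function $c_F=c_F(i,W,Z_F)$ with values in a finite set that does not depend on $n$. We write $c_{<F}=(c_B)_{B\subsetneq F}$. For $q\in Q\setminus F$ put
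\begin{align*}
h(q,F)&:=\lim_n H_q\big(c_F\,\big|\,i,W,c_{<F}\big),\\
h^*(q,F)&:=\lim_n H_q\big(c_F\,\big|\,i,W,(c_B)_{q\notin B,\ F\not\subseteq B}\big).
\end{align*}
Clearly $h^*\le h$. A small difference means that $c_F$ is nearly independent of its non-descendants given its parents, in the DAG of all faces that avoid $q$, ordered by inclusion. Only countably many colorings will occur. By a diagonal argument we pass to a subsequence of $n$ along which all these limits exist.

The \emph{initial coloring} has a constant context. For an output $j$ and a nonempty fibre $C$ of $\pi_j$, consider the face
\[
F(j,C):=(Q\setminus C)\cup S_j.
\]
Its view determines $\pi_j(X)$, since all blanks stand for letters of $C$. Hence the view determines $A^j$. We let $c_F$ be the list of the values $A^j_i$ for all $(j,C)$ with $F(j,C)=F$.

For a face $F$ and $q\in Q\setminus F$, we define the operation of \emph{pinning at $(q,F)$}. Let $Z'=(X',\Lambda')$ be a conditionally independent copy of $Z$ given $(W,Z_F)$. In particular $Z'_F=Z_F$. Put $\bar F=\Gamma\setminus(F\cup\{q\})$ and
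\[
W^+:=(W,Z'_{\bar F}).
\]
Here $W'_t$ is the $t$-th letter of $X'_{\bar F}$ and $W'_0=(\Lambda'_s)_{s\in S\setminus F}$. For every face $B$ with $q\notin B$ and $F\not\subseteq B$, consider
\[
c'_B:=c_B(i,W,Z'_B).
\]
Since $B\setminus F\subseteq\bar F$, this is a function of $(i,W^+,Z_{B\cap F})$. We append it to the color of the face $B\cap F$. All old colors are retained, and only the colors of proper subsets of $F$ grow.

\begin{Lem}[pinning]\label{lemPin}
Pinning at $(q,F)$ yields a coloring, and $h^+(q,F)\le h^*(q,F)$. Moreover, $h^+(r,B)\le h(r,B)$ for every face $B$ that is not a proper subset of $F$ and every $r\in Q\setminus B$.
\end{Lem}
Proof: Apply the same copying construction to the reference distribution in (\ref{eqContext}). Because $\rho$ is a product, the result is $\nu_2^n\otimes\rho\otimes\bigotimes_{s\in S\setminus F}\rho_s\otimes\sigma$. Here $\nu_2(r,r',\omega)$ is the distribution of two letters that are conditionally independent under $\nu$, given $\omega$ and their common blanked version. By the chain rule, the relative entropy of $(Z,Z',W)$ with respect to this distribution is at most twice that in (\ref{eqContext}). Forgetting part of $Z'$ cannot increase it. So (\ref{eqContext}) holds for $W^+$, with a fixed $\nu^+$ and with $W'_0$ absorbed into the factor $\sigma$.

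For $r\in F\cap Q$ we have $\nu^+(r,*,*)\ge\nu_2(r,r,*)>0$. For $r\in Q\setminus F$ we have $\nu^+(r,*,*)\ge\nu_2(r,q,*)>0$. Thus $W^+$ is a context.

If $X_i=q$, then $X'_i\notin F$. The event defining $\PP^+_q$ is therefore
\[
X_i=X'_i=q,\qquad W_i=*.
\]
Both this event and the joint distribution are symmetric in $Z$ and $Z'$. By Lemma~\ref{lemInv}(b), the distribution of $(i,W,Z')$ under $\PP^+_q$ is thus close to that of $(i,W,Z)$ under $\PP_q$. Also $c_F(i,W,Z_F)=c_F(i,W,Z'_F)$, and all $c'_B$ are part of $c^+_{<F}$. By (F1),
\[
H^+_q\big(c_F\,\big|\,i,W^+,c^+_{<F}\big)\le H^+_q\big(c_F\,\big|\,i,W,(c'_B)_{q\notin B,\ F\not\subseteq B}\big)=h^*(q,F)+o(1).
\]

For the last claim, $c_B$ is unchanged and is now conditioned on more. Lemma~\ref{lemInv}(b) and (F1) again give the inequality. $\Box$

\begin{Lem}[regularity]\label{lemReg}
For every $\eta>0$, finitely many pinnings turn the initial coloring into one with $h(q,F)-h^*(q,F)\le\eta$ for all faces $F$ and all $q\in Q\setminus F$.
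\end{Lem}
Proof: As long as some pair violates the bound, pin at such a pair. Suppose this never ends. Among the pairs used infinitely often, choose $(q,F)$ with $F$ maximal under inclusion. From some step on, no pinning takes place at a proper superset of $F$. By Lemma~\ref{lemPin}, the finite nonnegative number $h(q,F)$ never increases after that step, and it drops by more than $\eta$ infinitely often. This is impossible. $\Box$

\subsection{Construction of the kernel}

Fix $\eta>0$ and a coloring as in Lemma~\ref{lemReg}. For every face $F$ choose $q_F\in Q\setminus F$. Let $\kappa_F$ be the conditional distribution of $c_F$ given $(i,W,c_{<F})$ under $\PP_{q_F}$, chosen arbitrarily where it is undefined.

We define a single distribution $\MM$ for the colors of all faces. First draw $(i,W)$ as under $\PP_{q_\emptyset}$. Then draw each $c_F$ from $\kappa_F$, in order of increasing $|F|$.

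\medskip\noindent\textbf{Step 1: $\MM$ approximates every $\PP_q$.}
The faces that avoid $q$ are closed under taking subsets, so under $\MM$ their colors are generated from their own kernels alone. We compare $\MM$ and $\PP_q$ on $(i,W,(c_F)_{q\notin F})$ using (F3). The term for $(i,W)$ is $o(1)$ by Lemma~\ref{lemInv}(a).

The faces that precede $F$ include all proper subsets of $F$ and no superset. Under $\PP_q$, the mutual information between $c_F$ and the preceding colors, given $(i,W,c_{<F})$, is therefore at most $\eta+o(1)$. By Pinsker's inequality, conditioning only on $(i,W,c_{<F})$ costs at most $\sqrt\eta+o(1)$. Replacing the resulting kernel by $\kappa_F$ costs $o(1)$, by (F2) and Lemma~\ref{lemInv}(a), because $c_F$ and $c_{<F}$ are functions of $(i,W,Z_F)$. Altogether
\begin{equation}\label{eqApprox}
\|\MM-\PP_q\|\le M\sqrt\eta+o(1)\qquad\text{on }\big(i,W,(c_F)_{q\notin F}\big).
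\end{equation}
For $q\in Q$, let $a(q)$ be the tuple whose $j$-th entry is the output recorded in $c_{F(j,C)}$, where $C$ is the fibre of $\pi_j$ containing $q$. All these faces avoid $q$. Under $\PP_q$ we have $a(q)=A_i$.

\medskip\noindent\textbf{Step 2: $\MM$ is a mixture of network kernels.}
Collect the variables that involve no source in
\[
g:=\big(i,W,(c_F)_{F\subsetneq Q}\big),\qquad g_q:=\big(i,W,(c_F)_{F\subseteq Q\setminus\{q\}}\big).
\]
Fix a value of $g$. For every face $F$ that meets $S$, draw an independent random table that contains a sample from $\kappa_F$ for each value of $c_{<F}$. Assign this table to one source in $F\cap S$. The tables generate the remaining colors according to $\MM(\cdot|g)$.

The color $c_F$ depends only on the tables of subsets of $F$, and these belong to sources in $F$. Output $j$ can thus compute its entry of $a(q)$ from $\pi_j(q)$ and the sources in $S_j$. Hence
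\[
k_g(a|q):=\MM\big(a(q)=a\,\big|\,g\big)
\]
is a network kernel. For given $q$ it depends on $g$ only through $g_q$, since only faces avoiding $q$ are consulted.

\medskip\noindent\textbf{Step 3: the mixture is nearly trivial.}
The reference distribution in (\ref{eqContext}) makes $\Lambda$ independent of $(X,W)$, so $I(\Lambda:X,W)=o(n)$. Since $A$ is a function of $(X,\Lambda)$, we get $I(A:W|X)=o(n)$. Conditions (3) and (2) now give
\[
H(A_i|i,X,W)\ge\tfrac1nH(A|X,W)\ge h-o(1)=H(A_i|X_i)-o(1).
\]
By Pinsker's inequality and (2), the expected distance between the distribution of $A_i$ given $(i,X,W)$ and $k(\cdot|X_i)$ tends to $0$.

The event defining $\PP_q$ is determined by $(i,X,W)$, and its probability is bounded away from $0$. The variable $g_q$ is also a function of $(i,X,W)$. Under $\PP_q$, the distribution of $(g_q,a(q))$ is therefore close to the product of its first marginal and $k(\cdot|q)$. Applying (\ref{eqApprox}) to the joint distribution and to the marginal, we obtain
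\[
\EE_{\MM}\,\|k_g(\cdot|q)-k(\cdot|q)\|\le2M\sqrt\eta+o(1).
\]
Sum over $q$. For large $n$, some value of $g$ gives a network kernel $k_g$ with
\[
\sum_q\|k_g(\cdot|q)-k(\cdot|q)\|\le3|Q|M\sqrt\eta.
\]
The number $M$ depends only on the network, and $\eta$ was arbitrary. By Lemma~\ref{lemCompact}, $k$ is a network kernel. $\Box$

\begin{thebibliography}{99}\small

\bibitem{Pearl} J.~Pearl. \emph{Causality}. Cambridge University Press, 2000.

\bibitem{JS} D.~Janzing and B.~Sch\"olkopf. Causal inference using the algorithmic Markov condition. \emph{IEEE Trans. Inform. Theory} 56, 2010.

\bibitem{SJS} B.~Steudel, D.~Janzing and B.~Sch\"olkopf. Causal Markov condition for submodular information measures. arXiv:1002.4020, 2010.

\bibitem{Bell} J.~S. Bell. On the Einstein Podolsky Rosen paradox. \emph{Physics} 1, 1964.

\bibitem{Fritz} T.~Fritz. Beyond Bell's theorem: correlation scenarios. \emph{New J. Phys.} 14, 2012.

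\bibitem{WSF} E.~Wolfe, R.~W. Spekkens and T.~Fritz. The inflation technique for causal inference with latent variables. \emph{J. Causal Inference} 7, 2019.

\bibitem{Pearl95} J.~Pearl. On the testability of causal models with latent and instrumental variables. \emph{UAI}, 1995.

\bibitem{VP} T.~Verma and J.~Pearl. Equivalence and synthesis of causal models. \emph{UAI}, 1990.

\bibitem{SA} B.~Steudel and N.~Ay. Information-theoretic inference of common ancestors. \emph{Entropy} 17, 2015.

\bibitem{Chaves} R.~Chaves, L.~Luft, T.~O. Maciel, D.~Gross, D.~Janzing and B.~Sch\"olkopf. Inferring latent structures via information inequalities. \emph{UAI}, 2014.

\bibitem{WC} M.~Weilenmann and R.~Colbeck. Inability of the entropy vector method to certify nonclassicality in linelike causal structures. \emph{Phys. Rev. A} 94, 2016.

\bibitem{Wolf} S.~Wolf. Nonlocality without counterfactual reasoning. \emph{Phys. Rev. A} 92, 2015.

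\bibitem{HRSV} D.~Hammer, A.~Romashchenko, A.~Shen and N.~Vereshchagin. Inequalities for Shannon entropy and Kolmogorov complexity. \emph{J. Comput. System Sci.} 60, 2000.

\bibitem{ZY} Z.~Zhang and R.~W. Yeung. On characterization of entropy function via information inequalities. \emph{IEEE Trans. Inform. Theory} 44, 1998.

\bibitem{NW} M.~Navascu\'es and E.~Wolfe. The inflation technique completely solves the causal compatibility problem. \emph{J. Causal Inference} 8, 2020.

\bibitem{HHR} J.~H\k{a}z{\l}a, T.~Holenstein and A.~Rao. Forbidden subgraph bounds for parallel repetition and the density Hales--Jewett theorem. arXiv:1604.05757, 2016.

\bibitem{Tao} T.~Tao. Szemer\'edi's regularity lemma revisited. \emph{Contrib. Discrete Math.} 1, 2006.

\bibitem{Ishigami} Y.~Ishigami. A simple regularization of hypergraphs. arXiv preprint, 2006.

\bibitem{CPC} P.~Cuff, H.~Permuter and T.~Cover. Coordination capacity. \emph{IEEE Trans. Inform. Theory} 56, 2010.

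\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.

\bibitem{BBKLMM} A.~Bhangale, M.~Braverman, S.~Khot, Y.~P. Liu, D.~Minzer and K.~Mittal. An analytical approach to parallel repetition via CSP inverse theorems. arXiv:2511.03083, 2025.

\bibitem{BM} M.~Braverman and D.~Minzer. Parallel repetition for $k$-player XOR games. arXiv:2610.30455, 2026.

\bibitem{SUV} A.~Shen, V.~A. Uspensky and N.~Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic Randomness}. AMS, 2017.

\bibitem{RGW} D.~Rosset, N.~Gisin and E.~Wolfe. Universal bound on the cardinality of local hidden variables in networks. \emph{Quantum Inf. Comput.} 18, 2018.

\bibitem{Evans} R.~J. Evans. Graphs for margins of Bayesian networks. \emph{Scand. J. Statist.} 43, 2016.

\bibitem{TP} J.~Tian and J.~Pearl. On the testable implications of causal models with hidden variables. \emph{UAI}, 2002.

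\bibitem{Muchnik} An.~A. Muchnik. Conditional complexity and codes. \emph{Theoret. Comput. Sci.} 271, 2002.

\bibitem{AF} R.~Alicki and M.~Fannes. Continuity of quantum conditional information. \emph{J. Phys. A} 37, 2004.

\end{thebibliography}

\end{document}
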